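\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}

\title{Nonautonomous Blow-up in the Plane:\\ Finite Determinacy and Its Only Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent By a theorem of Dumortier, the phase portrait of a planar vector field near a non-monodromic singularity of \L ojasiewicz type is determined by a finite jet. We decide to what extent this survives when the terms of high order depend on time in an arbitrary bounded and measurable way. The stable and unstable sets always persist, together with the dynamics on them. All such perturbations are uniformly conjugate to the autonomous system if and only if the blow-up avoids one explicit configuration, made of two semi-hyperbolic corners in the same hyperbolic sector. If the configuration is present, a flat periodic perturbation yields a system that is conjugate to no autonomous flow. In particular, a smooth planar diffeomorphism can have the Taylor series of the time-one map of a polynomial topological saddle and yet embed in no continuous flow. The positive results apply to asymptotically autonomous and quasi-periodic forcing, and to noise that vanishes to high order.
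\end{abstract}

\section{Introduction}

We study the planar nonautonomous differential equation
\begin{equation}\label{eq:main}
x'=F(x)+R(t,x),\qquad x\in\R^2,
\end{equation}
near an equilibrium $x=0$ at which $\DD F(0)$ is nilpotent, possibly zero. The perturbation $R$ vanishes to high order in $x$, so both Lyapunov exponents are zero. We assume no decay, recurrence or continuity in $t$. The question is whether the blow-up of $F$ still determines the local dynamics.

For autonomous equations the answer is Dumortier's theorem \cite{Dum77}. If $F$ satisfies a \L ojasiewicz inequality and has a characteristic orbit, then finitely many blow-ups reveal its phase portrait, and terms of sufficiently high order do not change it. The method divides the blown-up field by a vanishing factor, so that each orbit runs on its own clock. This step has no direct meaning for \eqref{eq:main}.

Arcidiacono and Kuehn \cite{AK} carried out the time change for $R=G(x)g(t)$ with exponentially decaying $g$. They arrived at an equation with infinite delay and constructed invariant manifolds when one blow-up produces a hyperbolic point. They named repeated blow-ups, more general time dependence and stochastic forcing as the next problems. Other results concern particular singularities or particular forcing. Stable manifolds of degenerate fixed points go back to McGehee \cite{McG}; see \cite{CF} for nilpotent points with Diophantine quasi-periodic forcing, and \cite{JMZ} for a conjugacy theorem for a class of degenerate saddle maps. The closest general theory is that of Dumortier, Rodrigues and Roussarie \cite{DRR}. It treats a single smooth diffeomorphism, which corresponds to periodic $R$. They obtain a sectorial decomposition, a weakened form of conjugacy to a time-one map, and genuine conjugacy under further hypotheses. For periodic $R$ our positive result overlaps with theirs.

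Here we settle the question for all degenerate singularities covered by Dumortier's theorem. The stable and unstable sets always persist. A full conjugacy exists for all perturbations of high order exactly when the resolution of $F$ has no \emph{hump}. A hump is a pair of semi-hyperbolic corners which makes the orbits of a hyperbolic sector dive exponentially close to the origin, rise, and dive again. It occurs, for instance, in the topological saddle
\begin{equation}\label{eq:example}
x_1'=-x_1^9+x_1^5x_2^2-2x_1^3x_2^4,\qquad x_2'=x_2^9+2x_1^4x_2^3-x_1^2x_2^5 .
\end{equation}
The duration of each dive is so sensitive that a flat kick between the two dives destroys the symmetry under time translation, even up to homeomorphism. We know of no earlier form of this criterion, and of no earlier example in the setting of \cite{DRR} where conjugacy to a flow fails.

Two ideas in the proofs have precedents. We build conjugacies by moving forward with one system and backward with the other, as in the wave operator approach to linearization \cite{Nel}. Our obstruction compares entry and exit times, in the spirit of the work on homeomorphisms that preserve a Reeb foliation \cite{BL,LORS}. What replaces the time change is an estimate for the \emph{original} time as a function on the blown-up space.

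Section~\ref{sec:background} recalls desingularization and fixes the class of perturbations. Section~\ref{sec:results} states the results. Section~\ref{sec:prelim} contains the estimates for passage times, and Section~\ref{sec:proof} the proofs. We close with some open problems.

\section{Background}\label{sec:background}

\subsection{Desingularization of Planar Singularities}

Let $F$ be a $C^\infty$ vector field with $F(0)=0$ and flow $\phi^t$. It satisfies a \emph{\L ojasiewicz inequality} if $|x|^k\le C|F(x)|$ near $0$ for some $k$. This holds at every isolated zero of an analytic field. A \emph{characteristic orbit} is a nonconstant orbit that tends to $0$, forward or backward, with a limiting direction.

\begin{theorem}[\cite{Dum77}; see also {\cite[Chapter 3]{DLA}}]\label{thm:resolution}
If $F$ satisfies a \L ojasiewicz inequality, there is a finite composition $\pi\colon M\to\R^2$ of polar blow-ups at zeros with the following properties. The boundary $\partial M=\pi^{-1}(0)$ is a topological circle made of finitely many smooth sides, which meet at corners. The pull-back of $F$ equals $\mu Y$, where $\mu$ is a monomial in defining functions of the sides and $Y$ is smooth and tangent to all sides. The zeros of $Y$ in $\partial M$ consist of
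\begin{enumerate}[(i)]
\item finitely many isolated points, each hyperbolic, or semi-hyperbolic with $Y$ not flat along the center manifold;
\item finitely many whole sides, called dicritical, along which $Y$ is normally hyperbolic.
\end{enumerate}
\end{theorem}

If an isolated zero is not a corner and its eigenvalue along $\partial M$ vanishes, we blow it up once more. The new side carries a hyperbolic saddle and ends in two semi-hyperbolic corners. Afterwards \emph{every isolated zero that is not a corner has a nonzero eigenvalue along $\partial M$}. We then call $\pi$ a \emph{resolution}.

We identify $M\setminus\partial M$ with a punctured neighbourhood of $0$ and use the same letter for a vector field and its pull-back. Let $\rho$ be the product of the defining functions of the sides. Then $C^{-1}\rho^K\le|\pi|\le C\rho$ for some $K$, and each derivative of $\pi^{-1}$ is bounded by a negative power of $\rho$.

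\subsection{Nonautonomous Perturbations and Conjugacy}

Write $D_r$ for the open disc of radius $r$ about $0$. Let $\cP(N,L)$ be the set of measurable maps $R\colon\R\times\overline{D}_1\to\R^2$ with
\[
R(t,0)=0,\qquad |R(t,x)-R(t,y)|\le L\max(|x|,|y|)^{N-1}|x-y| ,
\]
where maps that agree for almost all $t$ are identified. Convergence in $\cP(N,L)$ means convergence of all integrals $\int_{t_1}^{t_2}R(t,x)\,\dd t$. In this topology $\cP(N,L)$ is compact and metrizable, the shifts $\theta_sR=R(s+\cdot,\cdot)$ form a continuous flow, and the solutions of \eqref{eq:main} depend continuously on $R$ and the initial value \cite{Art}. We write $\Phi(t,s)$ for the solution operator.

Let $\psi$ be a continuous local flow near $0\in\R^2$ that fixes $0$. Equation \eqref{eq:main} is \emph{uniformly conjugate} to $\psi$ if there are a disc $U$ about $0$ and embeddings $H_t\colon U\to\R^2$, jointly continuous in $(t,x)\in\R\times U$, with two properties. First, $H_t(x(t))$ is a trajectory of $\psi$ for every solution $x(t)$ in $U$. Second,
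\begin{equation}\label{eq:uniform}
\omega_1(|x|)\le|H_t(x)|\le\omega_2(|x|)\qquad\text{for all }t,
\end{equation}
where $\omega_1,\omega_2$ are increasing homeomorphisms of $[0,\infty)$. This is a local version of Palmer's notion \cite{Pal}. Without a condition such as \eqref{eq:uniform}, a conjugacy would carry no information about stability.

\section{Setting and Main Results}\label{sec:results}

Our standing assumption is the following.

\medskip\noindent
\textbf{(H)} \emph{$F$ is $C^\infty$, $F(0)=0$, $\DD F(0)$ is nilpotent, and $F$ satisfies a \L ojasiewicz inequality and has a characteristic orbit.}
\medskip

Fix a resolution. The nonconstant orbits of $Y$ in $\partial M$ are called \emph{edges}. A \emph{corner saddle} is a corner with one incoming and one outgoing edge. All other components of the zero set of $Y$ are called \emph{junctions}, and there are four kinds.
\begin{itemize}
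\item A \emph{sink} is an attracting dicritical side, or an isolated zero that attracts a neighbourhood in $M$.
\item An \emph{entry saddle} is a zero, not a corner, that repels along $\partial M$ and attracts in the transversal direction. It has one incoming separatrix.
\item \emph{Sources} and \emph{exit saddles} are the time reversals of these.
\end{itemize}
There is at least one junction, since otherwise every orbit tending to $0$ would wind around it indefinitely. A \emph{chain} is a maximal sequence of edges joined at corner saddles. It leads from a source or an entry saddle to a sink or an exit saddle. A chain from an entry saddle to an exit saddle is called \emph{hyperbolic}. These chains correspond to the hyperbolic sectors of $F$.

A semi-hyperbolic corner saddle is \emph{ascending} if its incoming edge is the center manifold, and \emph{descending} if its outgoing edge is. A descending corner brings orbits exponentially closer to $\partial M$, and an ascending corner does the opposite. A \emph{hump} is an ascending corner followed, later on the same hyperbolic chain, by a descending corner.

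\begin{theorem}[Finite Determinacy]\label{thm:A}
Assume {\rm(H)}. There are an integer $N\ge2$ and a set $\cW\not\ni0$, made of one wedge in each hyperbolic sector whose chain has a hump, with the following property. For every $L>0$ there are a disc $U$ about $0$ and a continuous map $H\colon\cP(N,L)\times U\to\R^2$ such that:
\begin{enumerate}[(i)]
\item each $H(R,\cdot)$ is a homeomorphism onto a neighbourhood of $0$; it fixes $0$ and preserves $\cW$ and its complement;
\item if $x(t)$ is a solution of \eqref{eq:main} in $U\setminus\cW$, then $H(\theta_tR,x(t))$ solves $x'=F(x)$;
\item a solution that stays in $U$ for all $t\ge t_0$ avoids $\cW$ at these times and tends to $0$, and likewise in backward time.
\end{enumerate}
In particular, if there is no hump, then \eqref{eq:main} is uniformly conjugate to the flow of $F$ for every $R\in\cP(N,L)$.
\end{theorem}

\begin{theorem}[Obstruction]\label{thm:B}
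Assume {\rm(H)} and suppose that there is a hump. Then there is a $C^\infty$ perturbation $R$, flat at $x=0$ uniformly in $t$, for which \eqref{eq:main} is not uniformly conjugate to any continuous local flow. It can be chosen $1$-periodic in $t$, or compactly supported in $t$.
\end{theorem}

\noindent\emph{Remarks:}
\begin{enumerate}[(1)]
\item Whether or not there is a hump, Theorem~\ref{thm:A} identifies the local stable and unstable sets of \eqref{eq:main} with those of $F$. This holds at every time and all the way up to the origin.
\item The bounds \eqref{eq:uniform} for $H_t=H(\theta_tR,\cdot)$ follow from compactness of $\cP(N,L)$. The conjugacy is periodic, quasi-periodic or stationary whenever $R$ is.
\item The presence of a hump is decided by a finite jet of $F$. There is none if all corner saddles are hyperbolic, or if one blow-up suffices in Theorem~\ref{thm:resolution}.
\item The proof of Theorem~\ref{thm:A} does not use nilpotency.
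\end{enumerate}

Together, the two theorems give the classification.

\begin{corollary}\label{cor:equiv}
Under {\rm(H)} the following are equivalent.
\begin{enumerate}[(a)]
\item Some resolution of $F$, equivalently every resolution, has no hump.
\item There is $N$ such that \eqref{eq:main} is uniformly conjugate to the flow of $F$ for all $L$ and all $R\in\cP(N,L)$.
\item Every germ of $C^\infty$ diffeomorphism with the Taylor series of $\phi^1$ is topologically conjugate to $\phi^1$.
\item Every such germ is topologically conjugate to the time-one map of some continuous local flow.
\end{enumerate}
\end{corollary}

Humps exist, and the obstruction does not depend on flat functions. It already appears for polynomial equations of the form considered in \cite{AK}.

\begin{proposition}\label{prop:example}
The field $F$ in \eqref{eq:example} satisfies {\rm(H)}, has the phase portrait of a saddle, and has a hump. Let $j\ge0$, let $G(x)=(x_1-x_2)^2|x|^{2j}x$, and let $g$ be smooth with support in $[0,1]$ and $\int g=1$. Then $x'=F(x)+G(x)g(t)$ is not uniformly conjugate to any continuous local flow.
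\end{proposition}

Finally, standard changes of variables reduce several classes of forced equations to Theorem~\ref{thm:A}.

\begin{corollary}\label{cor:forcing}
\begin{enumerate}[(a)]
\item Assume {\rm(H)} and let $N$ be as in Theorem~\ref{thm:A}. There is $k$ such that the following holds for every smooth $G$ with $G(0)=0$ and every measurable $g$ with $g(t)=O(t^{-k})$ as $t\to+\infty$. For large $t$, a polynomial change of variables that tends to the identity transforms $x'=F(x)+G(x)g(t)$ into \eqref{eq:main} with $R\in\cP(N,L)$ for some $L$.
\item Let $f$ be smooth on $\mathbb T^d\times\R^2$ with $f(\cdot,x)=\Lambda x+O(|x|^2)$ for a constant nilpotent matrix $\Lambda$, and let $\nu\in\R^d$ be Diophantine. There is a smooth field $F$ such that, for every $N$, a quasi-periodic polynomial change of variables transforms $x'=f(\nu t,x)$ into \eqref{eq:main} with $R\in\cP(N,L)$ for some $L$. Thus Theorem~\ref{thm:A} applies whenever this $F$ satisfies {\rm(H)}.
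\item Assume {\rm(H)} and that there is no hump. Let $G$ be smooth with $G=O(|x|^{N+1})$, where $N$ is as in Theorem~\ref{thm:A}. Let $W_t$ be a two-sided Brownian motion, and $\zeta_t$ the stationary solution of $\dd\zeta=-\zeta\,\dd t+\dd W$. There are $r>0$ and stationary random homeomorphisms, defined for $|x|<r/(1+|\zeta_t|)$, that conjugate $\dd x=F(x)\,\dd t+G(x)\circ\dd W$ to the flow of $F$.
\end{enumerate}
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

From now on \emph{orbit} refers to $F$ and \emph{solution} to \eqref{eq:main}; both are taken away from the origin. The constants $C,K$, and those implicit in $\lesssim$ and $\asymp$, may change from line to line. The exponents $K$ depend only on the resolution and on the boxes that we now choose.

\subsection{Boxes}

Near every corner, entry or exit saddle there are coordinates in which $F$ takes one of the forms
\begin{align}
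F&=u^av^b\,m\,\bigl(-u\,\partial_u+v^{1+\beta}B\,\partial_v\bigr),\tag{D}\label{eq:D}\\
F&=u^av^b\,m\,\bigl(-u^{1+\alpha}A\,\partial_u+v\,\partial_v\bigr).\tag{A}\label{eq:A}
\end{align}
Here $a,b,\alpha,\beta\ge0$ are integers and $m,A,B$ are positive functions. The coordinates and these functions are at least $C^3$. Reversing time and exchanging $u$ and $v$ interchanges the two forms.

To obtain \eqref{eq:D}, straighten the invariant manifolds, which have any finite smoothness we wish, and divide by a unit. This gives $-u\partial_u+v\,p(u,v)\partial_v$, where $p(0,v)$ has order $\beta$. If $p=p_i(u)v^i+O(v^{i+1})$ with $i<\beta$, replace $v$ by $v\exp\bigl(v^i\int_0^up_i(u')\,\dd u'/u'\bigr)$. This removes $p_i$, and after $\beta$ steps $p$ is divisible by $v^\beta$.

We fix a small $\delta>0$ and use the following \emph{boxes}.
\begin{itemize}
\item At a corner saddle the box is $[0,\delta]^2$, with $\partial M=\{uv=0\}$. Hyperbolic corners have the form \eqref{eq:D} with $\beta=0$. Descending corners have the form \eqref{eq:D} with $\beta\ge1$, and ascending corners the form \eqref{eq:A} with $\alpha\ge1$.
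\item At an entry saddle the form is \eqref{eq:A} with $b=0$. The box is $[0,\delta]\times[-\delta,\delta]$, with $\partial M=\{u=0\}$, separatrix $\{v=0\}$ and \emph{outer face} $\{u=\delta\}$. Exit saddles are treated by time reversal.
\item At a sink we take a neighbourhood into which $Y$ points, and on which a function $\ell\gtrsim\rho$ satisfies $-Y\ell\gtrsim\ell^K$. For a corner take $\ell=u+v$, and otherwise let $\ell$ be the defining function of the side. In the semi-hyperbolic case we first prepare the coordinates as above. Sources are treated by time reversal.
\item Along each edge, the two adjacent boxes are joined by a \emph{flow box}. It has coordinates $(w,c)$ with $0\le w\le1$ and $\partial M=\{c=0\}$, in which $F=c^am\,\partial_w$ with $m>0$.
\end{itemize}

Let $n$ be a large integer, depending only on the exponents $K$ below. Choose $N$ so that, on $M$, every $R\in\cP(N,L)$ and its local Lipschitz constant are $O(\rho^{n+1})$. Now multiply $R$ by a cut-off function $\chi(x/\varepsilon)$ that equals $1$ near $0$. This operation is continuous in $R$ and commutes with the shifts. It changes $L$ by a factor independent of $\varepsilon$. In proving Theorem~\ref{thm:A} we may therefore assume that
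\begin{equation}\label{eq:small}
|R|+\operatorname{Lip}R\le\rho^n,\qquad R=0\text{ outside an arbitrarily thin neighbourhood of }\partial M .
\end{equation}

\begin{lemma}\label{lem:passage}
Assume \eqref{eq:small}. Solutions cross the segments $\{w=\mathrm{const}\}$ of a flow box transversally, in the direction of $F$. They leave flow boxes and corner saddle boxes in finite time, both forward and backward. They leave the box of a sink in finite backward time.
\end{lemma}

\begin{proof}
Along a given solution use the time $s$ with $\dd s=\mu\,\dd t$. The perturbation of $Y$ is then $O(\rho^{n-K})$. This is small compared with $1$ in a flow box, with $u^{1+\alpha}$ and $v^{1+\beta}$ in a corner box, and with $\ell^K$ at a sink. So $w$, respectively $u$ and $v$, respectively $\ell$, are strictly monotone at rates comparable to the unperturbed ones. Hence the solution leaves after a finite interval of $s$. Since $|\dd\rho/\dd s|\le C\rho$, the factor $\mu$ is bounded below on this interval. The corresponding interval of $t$ is therefore finite.
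\end{proof}

\subsection{Estimates for the Passage Time}

Consider an entry saddle with outer face $I$. For $x$ in its box, or close to one of the two chains issuing from it, let $\tau(x)$ be the time since the orbit of $x$ crossed $I$.

\begin{lemma}\label{lem:gradient}
We have $\tau+|\DD\tau|\le C\rho^{-K}$ in the box of the entry saddle, and along any initial part of either chain that contains no ascending corner.
\end{lemma}

\begin{proof}
We go through the boxes in order. In a flow box, $\tau(w,c)=\tau(0,c)+c^{-a}\int_0^w\dd w'/m$, so the estimate propagates.

In a saddle box, let $F_u$ be the $u$-component of $F$. Since $F\tau=1$ and $|F_u|\gtrsim\rho^K$, it suffices to bound $\tau$ and $\partial_v\tau$. Write the backward orbit of $x=(u,v)$ as a graph $V(u')$ over $u\le u'\le\delta$. It solves an equation $\dd V/\dd u'=-f(u',V)$, and $\partial_Vf\ge0$ because $\delta$ is small. Hence $0<\partial V/\partial v\le1$. Moreover,
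\[
\tau(x)=\tau(\delta,V(\delta))+\int_u^\delta\frac{\dd u'}{|F_u(u',V(u'))|}.
\]
In the entry box the first term vanishes, and $|F_u|$ is a power of $u'$ times a positive $C^1$ function. This gives the claim there.

In a box of the form \eqref{eq:D} we have $f\le CV/u'$, so $V(u')\ge v(u/\delta)^C$. Thus $\rho\gtrsim\rho(x)^{C+1}$ along the backward orbit. Both terms, and their $v$-derivatives, are then bounded by a power of $1/\rho(x)$.
\end{proof}

At a hump the situation is the opposite. Given a chain with a hump, choose the ascending and the descending corner so that only hyperbolic corners lie between them. Let $\Sigma$ be a smooth segment transversal to an edge between these two corners, with coordinate $c>0$. Let $I_-$ and $I_+$ be the outer faces at the entry and the exit saddle of the chain. Denote by $T_-(c)$ the time of flight from $I_-$ to $c\in\Sigma$, and by $T_+(c)$ the time from $c$ to $I_+$.

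\begin{lemma}\label{lem:steep}
There is $\gamma>0$ such that $T_\pm'(c)\le-\exp(c^{-\gamma})$ for all small $c$.
\end{lemma}

\begin{proof}
By time reversal it suffices to treat $T_+$.

\emph{Step 1: at a descending corner, $a\ge1$ in \eqref{eq:D}.} Suppose that a zero with nilpotent linear part is blown up. The undivided pull-back then has nilpotent linear part at each of its zeros on the new side. Its restriction to that side is the projectivized linear part, which vanishes identically or has only double zeros. Later blow-ups do not change this restriction. By (H) and induction, these statements hold for all sides.

If $a=0$, the restriction of $F$ to $\{u=0\}$ has a zero of order $b+1+\beta$ with $\beta\ge1$. This forces $b=0$. But then $F$ has a nonzero eigenvalue at the corner, which is a contradiction.

\emph{Step 2: one saddle box.} In a box of the form \eqref{eq:D}, consider the orbit from $(\delta,c_1)$ to $(c_2,\delta)$. Parametrize it by the time $s\in[0,S]$ of the field in parentheses, so that $c_2=\delta e^{-S}$. Put $J=(c_1/v)^{1+\beta}\,\partial v/\partial c_1$. The variational equation gives $\frac{\dd}{\dd s}\log J=v^{1+\beta}B_v$. Since $\int_0^Sv^{1+\beta}\dd s=O(\delta)$, we have $J=1+O(\delta)$. Differentiating $v(S)=\delta$ gives $\dd S/\dd c_1=-c_1^{-1-\beta}(J/B)|_{s=S}$, and so
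\begin{equation}\label{eq:dulac}
\frac{\dd\log c_2}{\dd\log c_1}\asymp c_1^{-\beta}.
\end{equation}
The true passage time is $T=\int_0^S\dd s/\mu$, where we now write $\mu=u^av^bm$. Therefore
\[
-c_1^{1+\beta}\frac{\dd T}{\dd c_1}=\frac{J}{B\mu}\Big|_{s=S}+\int_0^S\Bigl(\frac bv+\frac{m_v}m\Bigr)\frac{Jv^{1+\beta}}{\mu}\,\dd s .
\]
If $b\ge1$, the integrand is positive. If $b=0$, then $\mu(s)\ge\frac12\mu(S)$, and the integral is $O(\delta)/\mu(S)$. As $\delta$ is small, in both cases
\begin{equation}\label{eq:twist}
-\frac{\dd T}{\dd\log c_1}\gtrsim c_1^{-\beta}c_2^{-a},\qquad -\frac{\dd T}{\dd\log c_2}\gtrsim c_2^{-a}.
\end{equation}
In particular, both quantities are $\gtrsim1$. By symmetry, this last statement also holds in boxes of the form \eqref{eq:A}.

\emph{Step 3: summation.} The time $T_+$ is a sum over flow boxes, each followed by a saddle box. All transition maps are increasing. Consider a flow box with transversal coordinate $\tilde c$. The time spent in it is $\tilde c^{-a}$ times a positive $C^1$ function of $\tilde c$. Its derivative with respect to $\log\tilde c$ is therefore at most $C\tilde c$. For small $c$ this is absorbed by half the contribution of the next saddle box.

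So every such pair contributes negatively to $T_+'$, and we keep only the pair containing the descending corner of the hump. Only hyperbolic corners lie between $\Sigma$ and this corner. By \eqref{eq:dulac}, $\dd\log c_1/\dd\log c\asymp1$. Hence $c_1\le c^{1/C}$ and $c_2\le\exp(-c_1^{-\beta}/C)$ for small $c$. Step 1 and \eqref{eq:twist} now give $-cT_+'(c)\gtrsim1/c_2$, which proves the lemma.
\end{proof}

\section{Proofs}\label{sec:proof}

\subsection{Construction of the Conjugacy}

A \emph{cut} is a short segment $\{w=\mathrm{const}\}$ inside a flow box. We place cuts on the chains as follows.
\begin{itemize}
\item A hyperbolic chain without a hump has an edge with no ascending corner before it and no descending corner after it. We cut that edge.
\item On a hyperbolic chain with a hump, we cut the first and the last edge.
\item On any other chain we cut the first edge if the chain starts at an entry saddle, and the last edge otherwise.
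\end{itemize}
The cuts divide a thin neighbourhood of $\partial M$ into closed \emph{cells}. The cells between two cuts of the same chain form the set $\cW$, from which we remove the origin. Every other cell contains exactly one junction. By time reversal, it suffices to describe the cells of entry saddles and of sinks.

The cell of an entry saddle is swept out by the separatrix and by the nearby orbit segments from the outer face $I$ to the two cuts. By the choice of the cuts, Lemma~\ref{lem:gradient} holds on the whole cell.

The cell of a sink is the union of its box and of two strips of orbit segments, leading from the cuts to the box. We tilt the two outermost orbit segments slightly. Then $F$ points into the cell along the whole part $\Gamma$ of its boundary that lies outside $\partial M$. If $\partial M$ is a single dicritical side, the box is the only cell.

In \eqref{eq:small} we take the support of $R$ so thin that, outside $\partial M$, it meets the boundaries of the cells only in the cuts.

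\medskip\noindent
\emph{The cell $Q$ of a sink.} Orbits and solutions enter $Q$ through $\Gamma$ and never leave. By Lemma~\ref{lem:passage}, the solution with $x(0)=y\in Q\setminus\partial M$ entered at some time $-t\le0$ and some point $z\in\Gamma$. By transversality, $(t,z)$ depends continuously on $(R,y)$. Put
\[
H(R,y)=\phi^t(z).
\]
This map sends solutions to orbits as in Theorem~\ref{thm:A}(ii), and it is the identity on $\Gamma$. It is injective in $y$, because $\phi^t(z)$ determines $(t,z)$, and $(t,z)$ determines $y$.

Let $y_i\to0$, with arbitrary $R_i$. Along a subsequence with $t_i$ bounded we have $z_i\to0$, hence $\phi^{t_i}(z_i)\to0$. Along a subsequence with $t_i\to\infty$, a nonzero limit point of $\phi^{t_i}(z_i)$ would have its whole backward orbit in $Q$, contrary to Lemma~\ref{lem:passage}. Thus $H$ extends continuously by $H(R,0)=0$. The same argument, with compactness of $\cP(N,L)$, shows that all solutions in $Q$ tend to $0$.

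\medskip\noindent
\emph{The cell $Q$ of an entry saddle.} Lemma~\ref{lem:gradient} gives
\begin{equation}\label{eq:decay}
\rho\le C(1+\tau)^{-1/K}\quad\text{on }Q .
\end{equation}
For large $n$ and thin support, every solution in $Q$ therefore satisfies
\[
\Bigl|\frac{\dd}{\dd t}\tau(x(t))-1\Bigr|=|\DD\tau\,R|\le\frac1{2(1+\tau)^2}.
\]
So $\tau$ grows at a rate of at least $1/2$, and for $t_1<t_2$,
\begin{equation}\label{eq:phase}
\bigl|\tau(x(t_2))-\tau(x(t_1))-(t_2-t_1)\bigr|\le\frac1{1+\tau(x(t_1))}.
\end{equation}

Let $y\in Q\setminus\partial M$ with $\tau(y)\ge1$. The solution with $x(0)=y$ stays in $Q$ up to the time $t_e\in[0,\infty]$ at which it reaches a cut. By \eqref{eq:phase} its \emph{phase}
\[
\vartheta=\lim_{t\to t_e}\bigl(\tau(x(t))-t\bigr)\ge\tau(y)-\tfrac12
\]
exists. If $t_e<\infty$, let $z\in I$ be the point whose orbit passes through $x(t_e)$. If $t_e=\infty$, let $z$ be the point $z_0\in I$ on the separatrix. Put
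\[
H(R,y)=\phi^\vartheta(z)\in Q .
\]
For finite $t_e$ this equals $\phi^{-t_e}(x(t_e))$, so $H$ is the identity on the cuts. Replacing $(R,y)$ by $(\theta_tR,x(t))$ keeps $z$ and adds $t$ to $\vartheta$. Hence solutions are sent to orbits.

Where $t_e<\infty$, continuity of $H$ follows from transversality. Suppose that $t_e=\infty$ at $(R,y)$, and fix a large $t$. Nearby data give solutions that stay close to $x$ on $[0,t]$ and reach no cut during this time. By \eqref{eq:phase}, their phases differ from $\vartheta$ by $o(1)+O(1/t)$. If such a solution reaches a cut later, it does so at a point where $\tau\ge t/2$. For large $t$ this forces its point $z$ to be close to $z_0$. So $H$ is continuous at $(R,y)$.

As $y\to0$ we have $\tau(y)\to\infty$, since $0$ is an equilibrium. Then $\vartheta\to\infty$, and $H(R,y)\to0$ uniformly in $R$ by \eqref{eq:decay}.

It remains to prove injectivity. The point $H(R,y)$ determines $z$ and $\vartheta$. If $z\ne z_0$, these determine $x(t_e)$ and $t_e=\tau(x(t_e))-\vartheta$, and hence $y$. The case $z=z_0$ is covered by the next lemma.

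\begin{lemma}\label{lem:unique}
Two solutions that stay in $Q$ for all $t\ge0$ and have the same phase coincide.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:passage} they stay in the box of the entry saddle. With $k=1+\alpha+a$ and $P=mA$, the equation there reads
\[
u'=-u^kP+R_1,\qquad v'=u^am\,v+R_2 .
\]
The coordinate $u$ decreases, and $u\le Ct^{-1/K}$ by \eqref{eq:decay}.

We claim that $|v|\le u^{n-a-1}$ for large $t$. If this fails at a time when $u$ is small, then by \eqref{eq:small} it fails from then on, and $(\log|v|)'\gtrsim u^a$. But $\int^\infty u^a\,\dd t=\infty$, because $|(\log u)'|\le Cu^a$ and $u\to0$. So the solution would leave the box. This proves the claim.

Replace $u$ by the coordinate $\xi=\tau(u,0)$. Then
\begin{equation}\label{eq:xi}
\xi'=\frac{P(u,v)}{P(u,0)}-\frac{R_1}{u^kP(u,0)},\qquad v'=u^am\,v+R_2 .
\end{equation}
Along both solutions, $|\tau-\xi|\le Cu^{-K}|v|\to0$ by Lemma~\ref{lem:gradient}. Since the phases agree, the differences $\Delta\xi$ and $\Delta v$ between the two solutions tend to $0$.

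The function $\log u$ is Lipschitz in $\xi$. So on the rectangle spanned by the two solutions in the $(\xi,v)$-plane, $u$ varies by a bounded factor and $v=O(u^{n-a-1})$. For large $n$, both right-hand sides in \eqref{eq:xi} have Lipschitz constant $O(t^{-3})$ in $\xi$ on this rectangle. The first has a bounded Lipschitz constant in $v$, and the second is increasing in $v$. Consequently, for almost all large $t$,
\[
\frac{\dd}{\dd t}|\Delta v|\ge-Ct^{-3}|\Delta\xi|,\qquad |\Delta\xi'|\le C|\Delta v|+Ct^{-3}|\Delta\xi| .
\]
Put $E(t)=\sup_{t'\ge t}|\Delta\xi(t')|$. Integrating from $t$ to $\infty$ gives first $|\Delta v(t)|\le Ct^{-2}E(t)$ and then $E(t)\le Ct^{-1}E(t)$. Hence both differences vanish for large $t$, and the solutions coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
On $\cW$ let $H(R,\cdot)$ be the identity, and on the other cells use the maps constructed above. Each of them fixes the cuts pointwise and sends the other points of its cell to points of the same cell that are not on a cut. Choose $U$ so small that all these maps are defined on it, that the cut-off function equals $1$ on it, and that it misses all outer faces. The maps then combine to a continuous $H$ on $\cP(N,L)\times U$ that is injective in the second variable. Invariance of domain gives (i). Property (ii) holds in each cell outside $\cW$, and hence also across the cuts, which solutions cross at isolated times.

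For (iii), note that a solution in $\cW$ moves on to the cell of an exit saddle. There it reaches the outer face in finite time, by the time-reversed version of \eqref{eq:phase}, and so it leaves $U$. Cells of sources are also left in finite time. A solution that stays in $U$ thus ends up in the cell of a sink, or remains in the cell of an entry saddle. In both cases it tends to $0$.
\end{proof}

\subsection{The Obstruction}

An autonomous system is invariant under time translation. A uniform conjugacy transfers this symmetry in the following form.

\begin{lemma}\label{lem:shift}
Suppose that \eqref{eq:main} is uniformly conjugate to a local flow. For every small $r_0>0$ there are $r,r'>0$ with the following property. If $x\colon[t_-,t_+]\to\overline D_r$ is a solution with $|x(t_\pm)|=r$, then there is a continuous family of solutions $x_s\colon[t_-+s,t_++s]\to D_{r_0}$, $s\in\R$, such that
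\[
x_0=x,\qquad |x_s(t_\pm+s)|\ge r',\qquad \min|x_s|\le\omega_1^{-1}\omega_2(\min|x|).
\]
\end{lemma}

\begin{proof}
Choose $r$ with $\omega_2(r)<\omega_1(r_0)$. By \eqref{eq:uniform} and invariance of domain, $H_t(D_{r_0})$ contains the disc of radius $\omega_1(r_0)$, and $H_t^{-1}$ is jointly continuous there. It sends trajectories in this disc to solutions. Indeed, the solution through the preimage of one point is mapped into the given trajectory, and so it cannot reach the circle $|x|=r_0$. Now put
\[
x_s(t)=H_t^{-1}\bigl(H_{t-s}(x(t-s))\bigr),\qquad r'=\omega_2^{-1}\omega_1(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $\Sigma$, $I_\pm$, $T_\pm$ and $\gamma$ as in Lemma~\ref{lem:steep}.

\emph{Step 1: the perturbation.} Use the coordinates $(\sigma,c)\mapsto\phi^\sigma(c)$ for $c\in\Sigma$ and $0\le\sigma\le\sigma_0$, with $\sigma_0$ small. In a $C^\infty$ flow box with $\Sigma=\{w=0\}$ we have $\sigma=c^{-a}\int_0^w\dd w'/m$. So each derivative of $\sigma$, of $c$ and of the coordinate field $\partial_c$, taken with respect to $x$, is bounded by a power of $1/c$.

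Let $\chi\in C_c^\infty(0,\sigma_0)$ have integral $1$. Let $g$ be a nonconstant smooth function that is $1$-periodic or compactly supported. Near the origin define
\[
R=\chi(\sigma)\,g(t-\sigma)\,\epsilon(c)\,\partial_c,\qquad\epsilon(c)=\exp(-c^{-\gamma/2}),
\]
and extend by zero. This field is smooth, and flat at the origin uniformly in $t$.

Let $\xi$ be a primitive of $1/\epsilon$, and regard $T_\pm$ as functions of $\xi$. By Lemma~\ref{lem:steep},
\begin{equation}\label{eq:steepxi}
\dd T_\pm/\dd\xi\to-\infty\qquad\text{as }c\to0 .
\end{equation}
Along solutions, $\sigma'=1$ and $\xi'=\chi(\sigma)g(t-\sigma)$. So a solution that crosses $\Sigma$ at time $t$ and position $\xi$ crossed $I_-$ at time $t-T_-(\xi)$, and will cross $I_+$ at time $t+T_+(\xi+g(t))$. We call its segment from $I_-$ to $I_+$ a \emph{passage}.

\emph{Step 2: shifting a passage.} Suppose that a uniform conjugacy exists. Apply Lemma~\ref{lem:shift} with $r_0$ so small that $\overline D_{r_0}$ misses $I_\pm$. Shorten $\Sigma$ to $\{0<c\le c_0\}$, so that all passages stay in $D_{r'/2}$ between the entry box and the exit box. A point of a passage with norm at least $r'$ then lies in one of these two boxes. It is within a bounded time of $I_-$ or of $I_+$, respectively.

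Fix $t_1<t_2$ with $g(t_1)<g(t_2)$. Let $x$ be the passage that crosses $\Sigma$ at time $t_1$ and position $c$, and let $c\to0$. Restrict $x$ to the maximal interval $[t_-,t_+]\ni t_1$ on which $|x|\le r$, and consider the family $x_s$.

The set of $s$ for which $x_s$ meets $\Sigma$ is closed and contains $0$. For such $s$, the solution $x_s$ is part of a passage, because it lies in $D_{r_0}$. It comes $o(1)$-close to the origin, uniformly in $s$. Hence it crosses $\Sigma$ at a position $o(1)$. The crossing is therefore transversal and interior, both to $\Sigma$ and to the time interval, and so the set is also open.

Thus every $x_s$ crosses $\Sigma$ exactly once, at a time $t(s)$ and a position $\xi(s)$ that are continuous in $s$. The bounds at the endpoints of $x_s$ give, uniformly in $s$ and $c$,
\begin{align}
t(s)-T_-(\xi(s))&=t_-+s+O(1),\label{eq:in}\\
t(s)+T_+\bigl(\xi(s)+g(t(s))\bigr)&=t_++s+O(1).\label{eq:out}
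\end{align}

\emph{Step 3: the contradiction.} Since $T_-\ge0$, equation \eqref{eq:in} shows that $t(s)\to\infty$ as $s\to\infty$. So $t(s)=t_2$ for some $s>0$. Subtract the relations at $0$ from those at $s$, and use $s>0$:
\[
T_-(\xi(s))\le T_-(\xi(0))+O(1),\qquad
T_+\bigl(\xi(s)+g(t_2)\bigr)\ge T_+\bigl(\xi(0)+g(t_1)\bigr)-O(1).
\]
By \eqref{eq:steepxi}, these inequalities imply
\[
\xi(s)\ge\xi(0)-o(1),\qquad \xi(s)+g(t_2)\le\xi(0)+g(t_1)+o(1).
\]
Hence $g(t_2)\le g(t_1)+o(1)$ as $c\to0$, which contradicts the choice of $t_1$ and $t_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Away from the axes,
\[
x_2'/x_2-x_1'/x_1=x_1^8+x_1^4x_2^2+x_1^2x_2^4+x_2^8>0 .
\]
On the axes the equations are $x_1'=-x_1^9$ and $x_2'=x_2^9$. So the zero is isolated and (H) holds. The field commutes with the reflections in the axes, and it is reversed by $x_1\leftrightarrow x_2$.

After one blow-up, the only zeros are the four axial directions. We blow these up once more. In the chart $x_2=x_1^2v$ we find
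\[
F=x_1^8\bigl(x_1(-1+v^2-2x_1^2v^4)\,\partial_{x_1}+v(2+3x_1^2v^4+x_1^8v^8)\,\partial_v\bigr).
\]
The only zero on $\{x_1=0\}$ is a hyperbolic entry saddle. In the corner chart $(x_1,x_2)=(uv,uv^2)$ we find
\[
F=u^6v^8\bigl(-u(2u^2+3v^2+u^2v^8)\,\partial_u+v(1+u^2+v^2+u^2v^8)\,\partial_v\bigr).
\]
This corner is ascending. By the reversing symmetry, it is followed by a descending corner and an exit saddle. So there are four hyperbolic sectors, each with a hump.

Now take $\Sigma$ on the diagonal. Near the sector $Z=\{x_1>0,\ \frac12\le x_2/x_1\le2\}$, let $c(\cdot)$ be the first integral that equals $x_1$ on $\Sigma$. Orbits cross $Z$ in time $O(c^{-6})$. Put $S=\phi^{-1}\circ\Phi(1,0)$. The solution with $x(0)=z$ equals $\phi^t(z)$ for $t\le0$, and $\phi^t(Sz)$ for $t\ge1$. With $p=2j+3$ we have $Sz=z+G(z)+O(|z|^{p+1})$. Since $G$ is radial,
\begin{equation}\label{eq:kick}
c(Sz)=c(z)+\kappa(z_2/z_1)\,c(z)^p+O(c(z)^{p+1}),
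\end{equation}
where $\kappa$ is continuous, $\kappa(1)=0$, and $\kappa>0$ elsewhere.

Suppose that a uniform conjugacy exists. Apply Lemma~\ref{lem:shift} to the solution whose value $z^0$ at time $0$ lies on $\Sigma$, and let $c=c(z^0)\to0$. Follow $z^s=x_s(0)$ for $s\ge0$, as long as $z^s\in Z$ and $c/2\le c(z^s)\le2c$. In this range $[0,1]$ stays inside the domain of $x_s$, because the endpoints of $x_s$ have norm at least $r'$. As in \eqref{eq:in} and \eqref{eq:out},
\[
T_-(c(z^s))=T_-(c)-s+O(c^{-6}),\qquad T_+(c(Sz^s))=T_+(c(Sz^0))+s+O(c^{-6}).
\]
Lemma~\ref{lem:steep} gives $c(z^s)\ge c-o(c^p)$ and $c(Sz^s)\le c(Sz^0)+o(c^p)$. By \eqref{eq:kick}, it follows that $c(z^s)=c+o(c^p)$ and $\kappa(z^s_2/z^s_1)=o(1)$. So $z^s$ never reaches the boundary of the permitted region. The first of the two relations then holds for all $s\ge0$, which contradicts $T_-\ge0$.
\end{proof}

\subsection{Proofs of the Corollaries}

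\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Suppose that some resolution has no hump. Then Theorem~\ref{thm:A} gives (b). For a germ $f$ as in (c), the maps
\[
\phi^t\circ\bigl(\mathrm{id}+t(\phi^{-1}\circ f-\mathrm{id})\bigr),\qquad 0\le t\le1,
\]
are the solution operators $\Phi(t,0)$ of an equation \eqref{eq:main} with flat $R$. Extend $R$ periodically. Since $\theta_1R=R$, the map $H(R,\cdot)$ conjugates $f$ to $\phi^1$. This gives (c), and (c) implies (d).

Suppose instead that some resolution has a hump. Then (b) fails by Theorem~\ref{thm:B}. Take the periodic $R$ from that theorem. The map $f=\Phi(1,0)$ has the Taylor series of $\phi^1$. If $h\circ f=\psi^1\circ h$ for a homeomorphism germ $h$ and a local flow $\psi$, then $H_t=\psi^t\circ h\circ\Phi(0,t)$, $0\le t\le1$, extends periodically to a uniform conjugacy. This is impossible, so (d) and (c) fail as well.
\end{proof}

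\begin{proof}[Proof of Corollary~\ref{cor:forcing}]
Let $\Lambda$ be the nilpotent linear part, so that $\Lambda^2=0$. Consider the substitution $x=y+P(t,y)$, with $P$ homogeneous of degree $i\ge2$ in $y$. It leaves the terms of lower degree unchanged and subtracts $\partial_tP+\mathcal LP$ from those of degree $i$. Here $\mathcal LP=\DD_yP\,\Lambda y-\Lambda P$, and the operator $\mathcal L$ is nilpotent.

(a) Variation of constants shows that $x'=(\Lambda+g(t)\DD G(0))x$ has a fundamental matrix $e^{t\Lambda}(\mathrm{Id}+O(t^{3-k}))$. So a linear substitution $\mathrm{Id}+O(t^{5-k})$ makes the linear part equal to $\Lambda$. For $i=2,\dots,N-1$, let $f_i(t)$ be the current deviation from $F$ in degree $i$, and remove it with $P=-\int_t^\infty e^{(s-t)\mathcal L}f_i(s)\,\dd s$. Each step costs a bounded number of powers of $t$, so a sufficiently large $k$ works. We extend the remainder by zero to earlier times.

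(b) In each degree, solve $\partial_tP+\mathcal LP=f_i-\bar f_i$ by Fourier series, where $\bar f_i$ is the mean of the current term $f_i$. The inverses $(\sqrt{-1}\,\langle l,\nu\rangle+\mathcal L)^{-1}$ grow at most polynomially in $l\in\mathbb Z^d\setminus\{0\}$, so the solution is smooth. By Borel's lemma there is a smooth $F$ with Taylor series $\Lambda x+\sum_i\bar f_i$.

(c) We use the transformation of \cite{IS}. Cut off $G$ away from the origin, let $\Psi^\sigma$ be its flow, and put $x=\Psi^{\zeta_t}(y)$. The Stratonovich chain rule gives
\[
y'=F(y)+\int_0^{\zeta_t}\bigl((\Psi^\sigma)^*[G,F]\bigr)(y)\,\dd\sigma+\zeta_tG(y).
\]
Let $r_1$ be small. For $|y|\le r_1/(1+|\zeta_t|)$ and $|\sigma|\le|\zeta_t|$, the maps $\Psi^\sigma$ are uniformly bounded in $C^2$, by Gronwall's inequality. On this disc the perturbation is therefore $O(|\zeta_t||y|^{N+1})$, and its derivative is $O(|\zeta_t||y|^N)$. Cutting it off at this radius gives a random element $R_\omega\in\cP(N,L)$ with deterministic $L$, and $R_{\theta_t\omega}=\theta_tR_\omega$. The required homeomorphisms are $x\mapsto H(\theta_tR_\omega,\Psi^{-\zeta_t}(x))$.
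\end{proof}

\section{Conclusion and Outlook}

For non-monodromic planar singularities of \L ojasiewicz type, the autonomous resolution controls all time-dependent perturbations of sufficiently high order. It always determines the stable and unstable sets. It determines the whole local dynamics up to uniform conjugacy exactly when it has no hump.

Several problems remain open.
\begin{enumerate}[(1)]
\item We have not treated monodromic singularities. Centers are destroyed by flat autonomous perturbations, so a criterion there must involve the return map.
\item The diffeomorphisms that violate Corollary~\ref{cor:equiv}(d) are smooth, but our construction does not make them analytic. An analytic example would require a lower bound for an exponentially small kick.
\item Corollary~\ref{cor:forcing}(c) needs noise of high order. Noise that competes with the drift on the blown-up space is not covered.
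\item For a singularity with a hump, it would be interesting to classify the perturbations up to uniform conjugacy.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AK} L.~Arcidiacono and C.~Kuehn. Blowing-up nonautonomous vector fields: infinite delay equations and invariant manifolds. arXiv preprint, October 2020.

\bibitem{Art} Z.~Artstein. Topological dynamics of an ordinary differential equation. \emph{J. Differential Equations}, 23:216--223, 1977.

\bibitem{BL} F.~B\'eguin and F.~Le~Roux. Ensemble oscillant d'un hom\'eomorphisme de Brouwer, hom\'eomorphismes de Reeb. \emph{Bull. Soc. Math. France}, 131(2):149--210, 2003.

\bibitem{CF} C.~Cuf\'i-Cabr\'e and E.~Fontich. Invariant manifolds of maps and vector fields with nilpotent parabolic tori. arXiv:2310.05630.

\bibitem{Dum77} F.~Dumortier. Singularities of vector fields on the plane. \emph{J. Differential Equations}, 23(1):53--106, 1977.

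\bibitem{DLA} F.~Dumortier, J.~Llibre, and J.C.~Art\'es. \emph{Qualitative Theory of Planar Differential Systems}. Springer, 2006.

\bibitem{DRR} F.~Dumortier, P.R.~Rodrigues, and R.~Roussarie. \emph{Germs of Diffeomorphisms in the Plane}. Lecture Notes in Mathematics 902. Springer, 1981.

\bibitem{IS} P.~Imkeller and B.~Schmalfuss. The conjugacy of stochastic and random differential equations and the existence of global attractors. \emph{J. Dynam. Differential Equations}, 13:215--249, 2001.

\bibitem{JMZ} M.~Jin, S.~Meng, and Y.~Zhou. Dynamics near a class of nonhyperbolic fixed points. arXiv:2502.17151.

\bibitem{LORS} F.~Le~Roux, A.G.~O'Farrell, M.~Roginskaya, and I.~Short. Flowability of plane homeomorphisms. \emph{Ann. Inst. Fourier}, 62(2):619--639, 2012.

\bibitem{McG} R.~McGehee. A stable manifold theorem for degenerate fixed points with applications to celestial mechanics. \emph{J. Differential Equations}, 14:70--88, 1973.

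\bibitem{Nel} E.~Nelson. \emph{Topics in Dynamics I: Flows}. Princeton University Press, 1969.

\bibitem{Pal} K.J.~Palmer. A generalization of Hartman's linearization theorem. \emph{J. Math. Anal. Appl.}, 41:753--758, 1973.

\end{thebibliography}

\end{document}
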